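\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbU}{\mathbb{U}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\grc}{\mathfrak{c}}
\newcommand{\grd}{\mathfrak{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Filtrations of free groups by elimination]{Filtrations of free groups by elimination of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free groups, lower central series, dimension subgroups, Magnus homomorphism, Lazard elimination}
\subjclass[2020]{Primary 20F14, Secondary 20E05, 20C07}

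\begin{abstract}
Chapman and Efrat described certain products of powers of the lower central subgroups of a free group by means of ideals in the group algebra and in the Magnus algebra.
We give a short self-contained proof of their theorem, by an induction which removes one generator at a time.
It involves no Lie algebras, basic commutators or Lyndon words.
The Magnus--Witt theorem, on which the original proof depends, comes out as a special case.
The argument also covers arbitrary coefficient rings and non-binomial exponents.
\end{abstract}

\maketitle

\section{Introduction}
Let $G=G^{(1,0)}\supseteq G^{(2,0)}\supseteq\cdots$ be the \textsl{lower central series} of a group $G$.
Our commutators are $[g,h]=ghg\inv h\inv$, and $H^a$ is the subgroup generated by the $a$-th powers in a group $H$.

Take a free group $F=F_X$ on a set $X$, finite or infinite, and a commutative unital ring $R$.
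The group algebra $R[F]$ has its augmentation ideal $\grc_R$, and in the algebra $R\langle\langle X\rangle\rangle$ of non-commutative power series the variables generate an ideal $\grd_R$.
The two algebras are linked by the \textsl{Magnus homomorphism} $\mu_R\colon R[F]\to R\langle\langle X\rangle\rangle$, which sends $x\in X$ to $1+x$.
The theorem of Magnus \cite{Magnus37} and Witt \cite{Witt37} states that
\begin{equation}
\label{MW}
F^{(n,0)}=F\cap(1+\grc_\dbZ^n)=F\cap\mu_\dbZ\inv(1+\grd_\dbZ^n).
\end{equation}
There are counterparts for the lower $p$-central filtration, due to Skopin \cite{Skopin50} and Koch \cite{Koch60}, and for the $p$-Zassenhaus filtration (\cite{Zassenhaus39}, \cite{Lazard54}).
From now on, preimages under $\mu_R$ are taken in $F$.

\medskip

Chapman and Efrat \cite{CE} placed these facts in a common framework.
In their terminology, a family of integers $e(n,i)\geq0$, where $1\leq i\leq n$, is a \textsl{multiplicatively descending map} if
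\begin{enumerate}
\item[(i)] $e(n,n)=1$;
\item[(ii)] $e(n,i)\in e(n,i+1)\dbZ$ whenever $i<n$.
\end{enumerate}
It is \textsl{binomial} if, in addition,
\begin{enumerate}
\item[(iii)] $\binom{e(n,i)}l\in e(n,il)\dbZ$ whenever $1\leq l\leq e(n,i)$ and $il\leq n$.
\end{enumerate}
Put $\grc_R^{(e,n)}=\sum_{i=1}^ne(n,i)\grc_R^i$ and $\grd_R^{(e,n)}=\sum_{i=1}^ne(n,i)\grd_R^i$.
Their main theorem \cite[Th.~4.3]{CE} asserts that, under (i)--(iii),
\[
\prod_{i=1}^n(F^{(i,0)})^{e(n,i)}\subseteq F\cap(1+\grc_R^{(e,n)})\subseteq\mu_R\inv(1+\grd_R^{(e,n)}),
\]
and that the three groups coincide for $R=\dbZ$.

The displayed inclusions are easy, and the difficulty lies in the equality.
Its proof in \cite{CE} rests on two substantial results.
One is (\ref{MW}).
The other is that the image of $F^{(m,0)}/F^{(m+1,0)}$ in the homogeneous polynomials of degree $m$ has torsion-free cokernel.
This is deduced from the characterization of Lie polynomials over $\dbZ$ as primitive elements, and so from the Poincar\'e--Birkhoff--Witt theorem \cite[Part I, Ch.~III--IV]{Serre}.
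Alternatively, both results can be obtained by constructing a basis of the lower central quotients, out of basic commutators \cite{MHall50} or Lyndon words \cite{CFL}; see \cite{Reutenauer} and \cite{Wade} for expositions, and \cite{Efrat17}, \cite{Efrat24} for the use of Lyndon words with filtrations of the above kind in the profinite setting.

\medskip

In this paper we prove the Chapman--Efrat theorem directly (Theorem \ref{main theorem}), without either of the two results and without constructing such a basis.
The only outside fact which we use is P.~Hall's inclusion
\begin{equation}
\label{Hall}
[G^{(i,0)},G^{(j,0)}]\subseteq G^{(i+j,0)},
\end{equation}
which holds in every group $G$ as a consequence of the three subgroup lemma (\cite{PHall34}, \cite[5.1.11]{Robinson}).

The plan is as follows.
In \S\ref{section weights} we allow the generators to have weights.
Suppose that the Magnus coefficients of $g\in F$ have the prescribed divisibility, and pick a generator $z$.
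After dividing $g$ by a power of $z$ and conjugating, we can write it as a word in the commutators $[z,[z,\ldots,[z,x]\ldots]]$, where $x\neq z$.
We regard these as new weighted generators.
In \S\ref{section elimination} we show that the Magnus coefficients of the new word again have the prescribed divisibility.
The reason is that the old expansion acts as an operator on the new algebra, and its value at $1$ is the new expansion.
There are now fewer coefficients to consider, and the theorem follows by induction in \S\ref{section powers}.

The last two sections are supplements.
In \S\ref{section general} we note that the same proof computes $\mu_R\inv(1+\grd_R^{(e,n)})$ for every $R$, and without (iii).
In \S\ref{section kernels} we recall the translation into unipotent matrices.

\medskip

The idea of eliminating a generator is classical.
For Lie rings it goes back to \cite{Magnus37}, and takes its standard form in Lazard's elimination theorem \cite[Ch.~II, \S2.9, Prop.~10]{Bourbaki}.
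There the eliminated generator acts by a derivation, of which our automorphism $\sigma$ in \S\ref{section elimination} is the multiplicative analog.
For groups the idea underlies the collection process \cite{PHall34} and Milnor's proof of the Hilton--Milnor theorem \cite{Milnor}.
Weighted generators are also standard (see \cite{Lazard54}); a weighted Magnus--Witt theorem, proved with Hall bases, and a filtered Hilton--Milnor splitting appear in the recent work of Mor \cite[\S3]{Mor}.
What we have not found in the literature is the direct transfer of the divisibility conditions in Proposition \ref{transfer}, and the resulting induction which bypasses the graded objects altogether.

\section{Weighted alphabets}
\label{section weights}
Throughout the paper we fix $R$, an integer $n\geq1$, and a multiplicatively descending map $e$.

\begin{defin}
A \textsl{weighted alphabet} is a set $X$ in which every letter $x$ is given an integer \textsl{weight} $|x|\geq1$.
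The weight $|w|$ of a word $w$ in the free monoid on $X$ is the sum of the weights of its letters.
We write $r(X)$ for the number of words of weight $<n$.
\end{defin}

Let $A_X$ be the free associative algebra $R\langle X\rangle$ modulo the words of weight $\geq n$.
The remaining words form an $R$-basis of $A_X$.
Let $A_{X,i}$ be the ideal spanned by the words of weight $\geq i$, and set
\begin{equation}
\label{J}
J_X=\sum_{i=1}^{n}e(n,i)A_{X,i}=\bigoplus_{0<|w|<n}e(n,|w|)Rw,
\end{equation}
where the second equality is due to (ii).
The letters are nilpotent in $A_X$, so $x\mapsto1+x$ defines a group homomorphism $\mu_X\colon F_X\to A_X^\times$.
Put
\[
D_X=\mu_X\inv(1+J_X).
\]
Being the kernel of $F_X\to(A_X/J_X)^\times$, this is a normal subgroup of $F_X$.

\begin{lem}
\label{exponent sum}
Let $g\in D_X$, let $z\in X$, and let $a$ be the exponent sum of $z$ in $g$.
Then $z^a\in D_X$.
If $R=\dbZ$ and $|z|<n$, then $a\in e(n,|z|)\dbZ$.
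\end{lem}
\begin{proof}
The algebra endomorphism of $A_X$ which fixes $z$ and kills the other letters preserves $J_X$, and it sends $\mu_X(g)$ to $(1+z)^a$.
Hence $(1+z)^a\in1+J_X$.
The last assertion follows from (\ref{J}), since the coefficient of $z$ in $(1+z)^a$ is $a$.
\end{proof}

\section{Elimination of a letter}
\label{section elimination}
Let $X$ be a weighted alphabet and let $z\in X$.
We form a new weighted alphabet, consisting of the symbols
\[
Y=\{x_k\ |\ x\in X\setminus\{z\},\ k\geq0\},\qquad |x_k|=|x|+k|z|.
\]
Define a group homomorphism $\theta\colon F_Y\to F_X$ by
\[
\theta(x_0)=x,\qquad \theta(x_{k+1})=[z,\theta(x_k)].
\]
The second formula can be rewritten as
\begin{equation}
\label{conjugation}
z\theta(x_k)z\inv=\theta(x_{k+1}x_k).
\end{equation}

\begin{lem}
\label{rewriting}
\begin{enumerate}
\item[(a)] If $r(X)<\infty$ and $|z|<n$, then $r(Y)<r(X)$.
\item[(b)] If $z$ has exponent sum $0$ in $g\in F_X$, then $g$ is conjugate to an element of $\theta(F_Y)$.
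\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad
The substitution $x_k\mapsto z^kx$ turns words in $Y$ into words in $X$ of the same weight.
It is injective, as one sees by cutting after each letter other than $z$, and it misses the word $z$.

(b) \quad
Moving the powers of $z$ to the right, we write $g$ as a product of elements $z^kx^{\pm1}z^{-k}$, with $x\in X\setminus\{z\}$ and $k\in\dbZ$.
After conjugation by a large power of $z$, all the $k$ are non-negative.
The factors then lie in $\theta(F_Y)$, because $x\in\theta(F_Y)$ and, by (\ref{conjugation}), $z\theta(F_Y)z\inv\subseteq\theta(F_Y)$.
\end{proof}

The next proposition is the key step.

\begin{prop}
\label{transfer}
If $h\in F_Y$ and $\theta(h)\in D_X$, then $h\in D_Y$.
\end{prop}
\begin{proof}
We make $A_X$ act on $A_Y$.
Say that an $R$-linear operator on $A_Y$ \textsl{raises weights by $i$} if it maps $A_{Y,j}$ into $A_{Y,j+i}$ for all $j\geq0$.
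For $\alpha\in A_Y$ let $\lambda(\alpha)$ be the operator of left multiplication by $\alpha$.

Imitating (\ref{conjugation}), define an algebra endomorphism $\sigma$ of $R\langle Y\rangle$ by
\[
\sigma(1+x_k)=(1+x_{k+1})(1+x_k),
\]
that is, $\sigma(x_k)=x_k+x_{k+1}+x_{k+1}x_k$.
It sends a word $w$ to $w$ plus a sum of words of weight $\geq|w|+|z|$.
Hence $\sigma$ acts on $A_Y$, and there $\sigma-\id$ raises weights by $|z|$.
In particular $\sigma-\id$ is nilpotent, so $\sigma$ is an automorphism of $A_Y$.
From $\sigma\lambda(\alpha)\sigma\inv=\lambda(\sigma(\alpha))$ we get the group commutator
\begin{equation}
\label{operator commutator}
[\sigma,\lambda(1+x_k)]=\lambda(1+x_{k+1}).
\end{equation}

Now define an algebra homomorphism $\rho\colon R\langle X\rangle\to\End_R(A_Y)$ by
\[
\rho(z)=\sigma-\id,\qquad \rho(x)=\lambda(x_0)\ \text{ for }x\in X\setminus\{z\}.
\]
The operator $\rho(w)$ raises weights by $|w|$ when $w$ is a letter, and therefore when $w$ is any word.
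Thus $\rho$ factors through $A_X$, and $\rho(A_{X,i})(1)\subseteq A_{Y,i}$ for every $i$.
By (\ref{J}), $\rho(J_X)(1)\subseteq J_Y$.

The group homomorphism $\rho\mu_X$ sends $z$ to $\sigma$ and $x$ to $\lambda(1+x_0)$.
By (\ref{operator commutator}) and induction on $k$, it sends $\theta(x_k)$ to $\lambda(1+x_k)$.
So the homomorphisms $\rho\mu_X\theta$ and $\lambda\mu_Y$ agree on $Y$, and hence on $F_Y$.
Evaluating at $1\in A_Y$, we conclude that
\[
\mu_Y(h)=\rho\bigl(\mu_X(\theta(h))\bigr)(1)\in\rho(1+J_X)(1)\subseteq1+J_Y.
\qedhere
\]
\end{proof}

\section{Products of powers}
\label{section powers}
We first prove the difficult inclusion, in a form suited to induction.

\begin{prop}
\label{induction}
Let $R=\dbZ$, and let $X$ be a weighted alphabet with $r(X)<\infty$.
Let $\varphi\colon F_X\to G$ be a group homomorphism such that $\varphi(x)\in G^{(|x|,0)}$ for all $x\in X$.
Then $\varphi(D_X)$ is contained in the normal subgroup $N=\prod_{i=1}^n(G^{(i,0)})^{e(n,i)}$ of $G$.
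\end{prop}
\begin{proof}
We use induction on $r(X)$.
If every letter has weight $\geq n$, then $\varphi(F_X)\subseteq G^{(n,0)}\subseteq N$, by (i).

Otherwise choose $z\in X$ with $|z|<n$, and take $Y$ and $\theta$ as in \S\ref{section elimination}.
Then $r(Y)<r(X)$ by Lemma \ref{rewriting}(a), and $\varphi\theta(x_k)\in G^{(|x_k|,0)}$ by (\ref{Hall}).
The induction hypothesis gives $\varphi\theta(D_Y)\subseteq N$.

Let $g\in D_X$, and let $a$ be the exponent sum of $z$ in $g$.
By Lemma \ref{exponent sum}, $z^a\in D_X$ and $\varphi(z)^a\in N$.
By Lemma \ref{rewriting}(b), the element $gz^{-a}$ of $D_X$ is conjugate to $\theta(h)$ for some $h\in F_Y$.
Then $\theta(h)\in D_X$, so $h\in D_Y$ by Proposition \ref{transfer}, and $\varphi\theta(h)\in N$.
Therefore $\varphi(gz^{-a})\in N$, and finally $\varphi(g)\in N$.
\end{proof}

\begin{thm}[Chapman--Efrat]
\label{main theorem}
Let $F$ be the free group on a set $X$, and suppose that $e$ is binomial.
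Then
\[
\prod_{i=1}^n(F^{(i,0)})^{e(n,i)}\subseteq F\cap(1+\grc_R^{(e,n)})\subseteq\mu_R\inv(1+\grd_R^{(e,n)}).
\]
For $R=\dbZ$ the three groups are equal.
\end{thm}
\begin{proof}
The two inclusions are obtained as in \cite{CE}.
The right one holds because $\mu_R(\grc_R)\subseteq\grd_R$.
For the left one, note that for every ideal $\grc$ the set $F\cap(1+\grc)$ is the kernel of $F\to(R[F]/\grc)^\times$, and so is a subgroup.
The identity
\[
[g,h]-1=\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)g\inv h\inv
\]
now shows inductively that $F^{(i,0)}\subseteq1+\grc_R^i$.
For $g\in F^{(i,0)}$ and $a=e(n,i)$ we get
\begin{equation}
\label{binomial expansion}
g^a-1=\sum_{l=1}^a\binom al(g-1)^l\in\sum_{l=1}^a\binom al\grc_R^{il}\subseteq\grc_R^{(e,n)},
\end{equation}
using (iii) when $il<n$, and (i) when $il\geq n$.
This gives the left inclusion.

Next let $g\in\mu_R\inv(1+\grd_R^{(e,n)})$.
Choose a finite set $X'\subseteq X$ with $g\in F_{X'}$, and give all its letters weight $1$.
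Discarding the words of length $\geq n$, and those with a letter outside $X'$, is a homomorphism $R\langle\langle X\rangle\rangle\to A_{X'}$.
It maps $\mu_R(g)$ to $\mu_{X'}(g)$, and $\grd_R^{(e,n)}$ into $J_{X'}$.
Hence $g\in D_{X'}$.
When $R=\dbZ$, Proposition \ref{induction} for the inclusion $F_{X'}\to F$ shows that $g\in\prod_{i=1}^n(F^{(i,0)})^{e(n,i)}$.
\end{proof}

\begin{exam}
\label{trivial map}
Take $e(n,i)=0$ for all $i<n$.
This map is binomial, and Theorem \ref{main theorem} for $R=\dbZ$ becomes (\ref{MW}).
Thus the above argument includes a proof of the Magnus--Witt theorem.
\end{exam}

\begin{exam}
Take $e(n,i)=p^{n-i}$, with $p$ prime, and let $v_p$ be the $p$-adic valuation.
Condition (iii) holds, since $v_p\bigl(\binom{p^{n-i}}l\bigr)\geq n-i-v_p(l)\geq n-il$.
We recover the description of the lower $p$-central filtration by Skopin and Koch.
\end{exam}

\section{Arbitrary coefficients and exponents}
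\label{section general}
Condition (iii) was needed only in (\ref{binomial expansion}), and the assumption $R=\dbZ$ only in the last assertion of Lemma \ref{exponent sum}.
Both can be dropped, provided that the exponents are read off from the case of a single letter.

Let $1\leq i\leq n$, and let $z$ be a letter of weight $i$ in a weighted alphabet $X$.
By (\ref{J}), an integer $a$ satisfies $z^a\in D_X$ if and only if
\begin{equation}
\label{one letter}
\binom al\cdot1_R\in e(n,il)R\quad\text{for all $l\geq1$ with $il<n$}.
\end{equation}
So the solutions of (\ref{one letter}) form a subgroup of $\dbZ$.
Let $e_R(n,i)\geq0$ be its generator, and note that $e_R(n,n)=1$.

\begin{thm}
\label{general theorem}
For every free group $F$, every $R$, and every multiplicatively descending map $e$ one has
\[
\prod_{i=1}^n(F^{(i,0)})^{e_R(n,i)}=F\cap(1+\grc_R^{(e,n)})=\mu_R\inv(1+\grd_R^{(e,n)}).
\]
\end{thm}
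\begin{proof}
By (\ref{one letter}), the computation (\ref{binomial expansion}) is valid for $a=e_R(n,i)$.
Hence each of the groups is contained in the next, as before.
In Lemma \ref{exponent sum}, the conclusion $z^a\in D_X$ means that $a\in e_R(n,|z|)\dbZ$ when $|z|<n$.
The proof of Proposition \ref{induction} therefore applies word for word over $R$, with $N=\prod_{i=1}^n(G^{(i,0)})^{e_R(n,i)}$.
The last paragraph in the proof of Theorem \ref{main theorem} then puts the third group inside the first.
\end{proof}

\begin{exam}
Let $R=\dbF_p$ and let $e$ be as in Example \ref{trivial map}.
For $a\geq1$, the lowest term of $(1+z)^a-1\in\dbF_p[z]$ has degree $p^{v_p(a)}$.
Hence $e_R(n,i)=p^{\lceil\log_p(n/i)\rceil}$, and we obtain the classical formula
\[
\prod_{ip^j\geq n}(F^{(i,0)})^{p^j}=F\cap(1+\grc_{\dbF_p}^n)=\mu_{\dbF_p}\inv(1+\grd_{\dbF_p}^n)
\]
for the $p$-Zassenhaus filtration.
The case $R=\dbZ/p^t\dbZ$ is also known, and is due to Lazard \cite{Lazard54}.
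\end{exam}

\section{Kernels of unipotent representations}
\label{section kernels}
For completeness we add the matrix description of these subgroups \cite[Th.~5.3]{CE}.
It is elementary, and the argument below is in substance that of Chapman and Efrat.
We write $\dbU_m(R)$ for the group of upper unitriangular $m\times m$ matrices over $R$.

\begin{thm}
For a free group $F=F_X$ one has
\[
\mu_R\inv(1+\grd_R^{(e,n)})=\bigcap_{d=1}^{n-1}\ \bigcap_{\varphi\in\Hom(F,\,\dbU_{d+1}(R/e(n,d)R))}\Ker(\varphi).
\]
\end{thm}
\begin{proof}
Give all letters weight $1$, let $g\in F$, and write $\mu_R(g)=\sum_wc_ww$.
Only finitely many letters occur in this series.
So by (i) and (ii), $g$ belongs to the left hand side if and only if $c_w\in e(n,|w|)R$ for $0<|w|<n$.

For $\varphi\colon F\to\dbU_{d+1}(R/e(n,d)R)$, the matrix $\varphi(g)$ arises from $\mu_R(g)$ by the substitution $x\mapsto\varphi(x)-I$, which kills all words of length $>d$.
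If $g$ belongs to the left hand side, then $c_w\in e(n,d)R$ for $0<|w|\leq d$, so $\varphi(g)=I$.

Conversely, let $w=y_1\cdots y_d$ with $y_j\in X$ and $0<d<n$.
Define $\varphi$ by $\varphi(x)=I+\sum_{j:\,y_j=x}E_{j,j+1}$, where the $E_{j,j+1}$ are matrix units.
The $(1,d+1)$-entry of $\varphi(g)$ is the residue of $c_w$.
Thus $\varphi(g)=I$ forces $c_w\in e(n,d)R$.
\end{proof}

\end{document}
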